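\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hspace{\stretch{1}}$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}

\title{A Short Pathwise Proof of Existence, Uniqueness and Approximation
for the Jump Belavkin Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pellegrini proved that the stochastic Schr\"odinger equation of Poisson type is
well posed for a two-level system, and that its solution is the limit in
distribution of a model of repeated measurements. We give an elementary proof of
both results. Once the Poisson noise is fixed, only finitely many of its points
can cause a jump before a given time, and we argue by induction on these points.
The proof uses no Euler scheme, tightness criterion, martingale problem or Markov
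generator. It holds in every finite dimension and gives almost sure convergence.
\end{abstract}

\section*{Introduction}

When the photons emitted by a small quantum system are counted, the state of the
system conditioned on the record is a random process, called a \textit{quantum
trajectory}. It obeys the \textit{jump Belavkin equation}
\begin{equation}\label{formal}
d\mu_t=L(\mu_{t-})\,dt+
\left[\frac{\mathcal{J}(\mu_{t-})}{\Tr[\mathcal{J}(\mu_{t-})]}-\mu_{t-}\right]
\Big(d\tilde N_t-\Tr[\mathcal{J}(\mu_{t-})]\,dt\Big).
\end{equation}
Here $H$ is a self-adjoint matrix, $C$ is an arbitrary matrix,
$$\mathcal{J}(\rho)=C\rho C^\star,\qquad
L(\rho)=-i[H,\rho]-\tfrac12\{C^\star C,\rho\}+\mathcal{J}(\rho),$$
and the counting process $\tilde N$ has intensity $\Tr[\mathcal{J}(\mu_{t-})]$.

For a qubit, Pellegrini showed that this equation, written with a Poisson random
measure, has a unique solution \cite[Theorem 2]{P1}. His main theorem
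\cite[Theorem 4]{P1} says that the Markov chain produced by indirect measurements
at intervals $1/n$ converges to this solution, in distribution for the Skorohod
topology.

We know of three routes to this theorem. The original one realizes the chain and
the solution on one Poisson space and joins them through an auxiliary chain and
an Euler scheme. It needs three Gronwall estimates and a smooth extension of the
jump coefficient, obtained from a normal form of singular $2\times2$ matrices.
The second \cite{P2} proves convergence of generators and tightness, and
identifies the limit by a martingale problem. The third, due to Kolokoltsov
\cite{K1}, constructs the limiting Feller semigroup, shows that it has invariant
cores of smooth functions, and applies a convergence theorem for semigroups; see
\cite{K2} for infinite dimension. The last two routes also cover diffusive
measurements, which we do not consider.

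We keep the coupling of \cite{P1}, but compare the two processes directly, for a
fixed realization of the noise. The intensity is bounded, so only finitely many
Poisson points matter on $[0,T]$. Between these points, the comparison reduces to
the matrix limit $(I+G/n+o(1/n))^{[nt]}\to e^{tG}$. At each point, a process jumps
if the height of the point is below its current intensity. Almost surely the
height differs from the limiting intensity, so the two processes take the same
decision for large $n$. The singular denominator in (\ref{formal}) does no harm,
because it is positive wherever a jump occurs.

The ingredients have precedents. The linear form of the evolution between counts
is classical \cite{D,BB}, as is the thinning of Poisson processes \cite{LS}. In
the numerical analysis of piecewise deterministic processes, Riedler \cite{R}
proves almost sure convergence jump by jump, and also uses the fact that a
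uniform variable avoids a given threshold. Lemaire, Thieullen and Thomas
\cite{LTT} obtain mean errors by thinning a common Poisson process. Our
contribution is to show that these ideas reduce the theorem of \cite{P1} to a
short induction. We use no result of the papers above, only basic properties of
Poisson processes and uniqueness for ordinary differential equations.
\bigskip

The article has three sections.

Section 1 recalls the discrete model and gives an inequality for normalized
states.

Section 2 solves the jump equation explicitly (Theorem \ref{existence}).

Section 3 proves the convergence (Theorem \ref{main}). Its last part, which is not
needed for the theorem, bounds the mean error.

\section{The Markov chain of repeated measurements}

The small system is $\mathcal{H}_0=\mathbb{C}^d$; the case of \cite{P1} is $d=2$.
We denote by $\mathcal{S}$ the set of states, that is, of positive semidefinite
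matrices of trace one, and we fix $\rho_0\in\mathcal{S}$. The operator norm is
$\|\cdot\|$ and the trace norm is $\|\cdot\|_1$. For a matrix $M$ and a state
$\rho$ with $\Tr[M\rho M^\star]>0$, define the state
$$M\cdot\rho=\frac{M\rho M^\star}{\Tr[M\rho M^\star]}.$$
It depends continuously on $(M,\rho)$ and does not change when $M$ is multiplied
by a nonzero scalar. Moreover $M'\cdot(M\cdot\rho)=(M'M)\cdot\rho$.

At each step the system meets a new spin $\mathbb{C}^2$, prepared in the first
vector of an orthonormal basis. The pair evolves by a unitary operator $U$, with
blocks $(L_{ij})_{i,j=0,1}$ in this basis. An observable of the spin, diagonal in
the same basis and with distinct eigenvalues, is then measured. The successive
states of the system form the \textit{discrete quantum trajectory}, which is the
Markov chain
\begin{equation}\label{chain}
\rho_{k+1}=L_{i0}\cdot\rho_k\quad\textrm{with probability}\quad
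\Tr[L_{i0}\,\rho_k\,L_{i0}^\star],\qquad i=0,1.
\end{equation}
Unitarity gives $L_{00}^\star L_{00}+L_{10}^\star L_{10}=I$. In particular
$\|L_{00}\|\leq1$.

\begin{lem}\label{normalize}
Whenever $M\cdot\rho$ and $M'\cdot\rho'$ are defined,
$$\Tr[M\rho M^\star]\;\|M'\cdot\rho'-M\cdot\rho\|_1\leq
2\|M\|^2\|\rho'-\rho\|_1+2\big(\|M\|+\|M'\|\big)\|M'-M\|.$$
\end{lem}
\begin{pf}
Put $D=M'\rho'M'^\star-M\rho M^\star$. The left side is the trace norm of
$D-\Tr[D]\,(M'\cdot\rho')$, so it is at most $2\|D\|_1$. Now write
$D=M(\rho'-\rho)M^\star+(M'-M)\rho'M'^\star+M\rho'(M'-M)^\star$.
\end{pf}

\section{The jump equation}

\subsection{The Poisson framework}

Set $G=-iH-\frac12C^\star C$ and $\lambda(\rho)=\Tr[\mathcal{J}(\rho)]$. The terms
in $dt$ of (\ref{formal}) add up to the vector field
$$f(\rho)=G\rho+\rho G^\star+\lambda(\rho)\rho.$$
Let $N$ be a Poisson random measure on $]0,\infty[^2$ with intensity
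$ds\otimes dx$, defined on a filtered space
$(\Omega,\mathcal{F},\mathcal{F}_t,P)$. As in \cite{P1}, equation (\ref{formal})
is understood as
\begin{equation}\label{sde}
\mu_t=\rho_0+\int_0^tf(\mu_{s-})\,ds+\int_0^t\!\!\int_0^\infty
\left[\frac{\mathcal{J}(\mu_{s-})}{\lambda(\mu_{s-})}-\mu_{s-}\right]
\mathbf{1}_{0<x\leq\lambda(\mu_{s-})}\,N(ds,dx).
\end{equation}
The integrand is zero when the indicator is zero. For matrices which are not
states, $\lambda$ is replaced by its real part in the indicator.

Let $K=\|C\|^2+1$, so that $0\leq\lambda\leq K-1$ on $\mathcal{S}$. List the points
of $N$ of height at most $K$ as $(\tau_i,\xi_i)_{i\geq1}$, with
$0=\tau_0<\tau_1<\tau_2<\cdots$. The times $(\tau_i)_{i\ge1}$ form a Poisson
process of rate $K$, and so tend to infinity. The heights $\xi_i$ are uniform on
$]0,K]$, independent of each other and of the times.

\subsection{Existence and uniqueness}

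\begin{thm}\label{existence}
Almost surely, equation (\ref{sde}) has exactly one c\`adl\`ag matrix-valued
solution on $[0,\infty[$. It is adapted and takes its values in $\mathcal{S}$. It
is given by $\mu_0=\rho_0$ and
\begin{align}
\mu_t&=e^{(t-\tau_i)G}\cdot\mu_{\tau_i}
&&(\tau_i\leq t<\tau_{i+1},\ i\geq0),\label{flow}\\
\mu_{\tau_i}&=\begin{cases}
C\cdot\mu_{\tau_i-}&\textrm{if }\ \xi_i\leq\lambda(\mu_{\tau_i-}),\\
\mu_{\tau_i-}&\textrm{otherwise}\end{cases}
&&(i\geq1).\label{jump}
\end{align}
\end{thm}
\begin{pf}
For $\rho\in\mathcal{S}$, the matrix $\sigma_t=e^{tG}\rho\,e^{tG^\star}$ is
positive semidefinite and nonzero. Since $G+G^\star=-C^\star C$, we have
\begin{equation}\label{linear}
\frac{d}{dt}\sigma_t=G\sigma_t+\sigma_tG^\star,\qquad
\frac{d}{dt}\Tr[\sigma_t]=-\lambda(\sigma_t).
\end{equation}
By the quotient rule, $e^{tG}\cdot\rho=\sigma_t/\Tr[\sigma_t]$ solves
$\dot y=f(y)$. In the first case of (\ref{jump}) we have
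$\lambda(\mu_{\tau_i-})\geq\xi_i>0$, so the new state is defined. Hence
(\ref{flow}) and (\ref{jump}) define an adapted c\`adl\`ag process in
$\mathcal{S}$ for all times. Points of height above $K$ contribute nothing along
this process, so it solves (\ref{sde}).

Any other c\`adl\`ag solution is bounded on each interval $[0,T]$. Only finitely
many points of $N$ can therefore contribute to either solution on $[0,T]$, and
their times are almost surely distinct. Between these times both paths solve
$\dot y=f(y)$, for which uniqueness holds because $f$ is polynomial. At each of
these times, (\ref{sde}) determines the value from the left limit. Thus the two
paths coincide.
\end{pf}

\noindent\textbf{Remark:} The counting process of (\ref{formal}) is
$\tilde N_t=\int_0^t\!\int\mathbf{1}_{0<x\leq\lambda(\mu_{s-})}N(ds,dx)$. Its
integrand is predictable and $N$ has compensator $ds\otimes dx$, so $\tilde N$ has
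compensator $\int_0^t\lambda(\mu_{s-})ds$. Hence $\mu$ is also a process-solution
in the sense of \cite[Definition 1]{P1}.
\medskip

We record two facts for later use. First, (\ref{linear}) shows that the
logarithmic derivative of $\Tr[\sigma_t]$ lies in $[-K,0]$. Consequently, for
$t\geq0$ and $\rho\in\mathcal{S}$,
\begin{equation}\label{trace}
\Tr[e^{tG}\rho\,e^{tG^\star}]\geq e^{-Kt},\qquad\|e^{tG}\|\leq1.
\end{equation}
Second, with $F=\max_{\mathcal{S}}\|f\|_1$,
\begin{equation}\label{lip}
\|\mu_t-\mu_s\|_1\leq F|t-s|\qquad\textrm{for }s,t\in[\tau_i,\tau_{i+1}[.
\end{equation}

\section{Approximation and convergence}

\subsection{Asymptotic assumption and coupling}

Let each interaction last $1/n$, so that $U$ depends on $n$. We assume the scaling
of Attal and Pautrat \cite{AP}:
\begin{equation}\label{scaling}
L_{00}(n)=I+\frac1nG+o\Big(\frac1n\Big),\qquad
L_{10}(n)=\frac1{\sqrt n}C+o\Big(\frac1{\sqrt n}\Big).
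\end{equation}
This is the assumption of \cite{P1}, with a weaker condition on the second
remainder. (The term printed there as $CC^\star$ must be read $C^\star C$, by
unitarity.) Write $A_n=L_{00}(n)$ and $C_n=\sqrt n\,L_{10}(n)$. Then
(\ref{scaling}) says that
$$\varepsilon_n=\frac1n+n\|A_n-e^{G/n}\|+\|C_n-C\|\longrightarrow0.$$
Define the discrete intensity
$$\lambda_n(\rho)=-n\ln\Tr[A_n\rho A_n^\star]
=-n\ln\Big(1-\frac1n\Tr[C_n\rho\,C_n^\star]\Big).$$
Since $-\ln(1-u)=u+O(u^2)$, we have
\begin{equation}\label{rates}
\sup_{\mathcal{S}}|\lambda_n-\lambda|=O(\varepsilon_n).
\end{equation}
From now on $n$ is so large that $A_n$ is invertible and $\lambda_n\leq K$ on
$\mathcal{S}$.

The coupling of \cite{P1} is the sequence defined by $\tilde\rho_0=\rho_0$ and
\begin{equation}\label{coupling}
\tilde\rho_{k+1}=\begin{cases}
C_n\cdot\tilde\rho_k&\textrm{if $N$ has a point in }\
\big]\frac kn,\frac{k+1}n\big]\times\big]0,\lambda_n(\tilde\rho_k)\big],\\[2pt]
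A_n\cdot\tilde\rho_k&\textrm{otherwise.}\end{cases}
\end{equation}
Its dependence on $n$ is left implicit. In the first case
$\lambda_n(\tilde\rho_k)>0$, so $C_n\cdot\tilde\rho_k$ is defined. Given the points
of $N$ up to time $k/n$, the rectangle is empty with probability
$e^{-\lambda_n(\tilde\rho_k)/n}=\Tr[A_n\tilde\rho_kA_n^\star]$. Therefore
$(\tilde\rho_k)$ has the law of the chain (\ref{chain}).

\subsection{Convergence of the discrete trajectory}

Fix $T>0$. The letter $c$ denotes constants, which may change from line to line
but depend neither on $n$, nor on the index $i$, nor on the realization of $N$.

Let $m$ be defined by $\tau_m\leq T<\tau_{m+1}$. We split $\{0,\ldots,[nT]\}$ into
the blocks
$$I_i=\{k\leq nT:\ \tau_i\leq k/n<\tau_{i+1}\},\qquad0\leq i\leq m,$$
and call $\Omega_n$ the event that no block is empty. On $\Omega_n$, the first
element of $I_i$ is $k_i=\lceil n\tau_i\rceil$. For $1\leq i\leq m$, the last
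element of $I_{i-1}$ is then $k_i-1$, so $\tau_i$ is the only one of the times
$\tau_j$ in $](k_i-1)/n,k_i/n]$. Thus (\ref{coupling}) gives the discrete
counterpart of (\ref{jump}):
\begin{equation}\label{djump}
\tilde\rho_{k_i}=\begin{cases}
C_n\cdot\tilde\rho_{k_i-1}&\textrm{if }\ \xi_i\leq\lambda_n(\tilde\rho_{k_i-1}),\\
A_n\cdot\tilde\rho_{k_i-1}&\textrm{otherwise.}\end{cases}
\end{equation}
Let $e_i=\|\tilde\rho_{k_i}-\mu_{\tau_i}\|_1$ be the error at the start of the
block $I_i$; note that $e_0=0$. It controls the error throughout the block.

\begin{lem}\label{block}
On $\Omega_n$ we have
\begin{align}
\max_{k\in I_i}\|\tilde\rho_k-\mu_{k/n}\|_1&\leq c\,(e_i+\varepsilon_n)
&&(0\leq i\leq m),\label{inside}\\
\|\tilde\rho_{k_i-1}-\mu_{\tau_i-}\|_1&\leq c\,(e_{i-1}+\varepsilon_n)
&&(1\leq i\leq m).\label{before}
\end{align}
\end{lem}
\begin{pf}
Let $k=k_i+j\in I_i$. No point of height at most $K$ has its time in
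$]k_i/n,k/n]$, so
$$\tilde\rho_k=A_n^j\cdot\tilde\rho_{k_i},\qquad
\mu_{k/n}=e^{jG/n}\cdot\mu_{k_i/n}.$$
As $A_n$ and $e^{G/n}$ are contractions, a telescoping sum gives
$\|A_n^j-e^{jG/n}\|\leq j\|A_n-e^{G/n}\|\leq T\varepsilon_n$. By Lemma
\ref{normalize}, (\ref{trace}) and (\ref{lip}),
$$e^{-KT}\|\tilde\rho_k-\mu_{k/n}\|_1\leq2(e_i+F/n)+4T\varepsilon_n.$$
This proves (\ref{inside}). To get (\ref{before}), apply it to
$k_i-1\in I_{i-1}$ and use (\ref{lip}) once more.
\end{pf}

We come to the main theorem. Recall that $x^n\to x$ in the Skorohod space
$\mathcal{D}([0,T])$ if there are increasing homeomorphisms $\theta_n$ of $[0,T]$
such that $\theta_n(t)-t$ and $x^n_t-x_{\theta_n(t)}$ tend to $0$ uniformly in $t$.

\begin{thm}\label{main}
Assume (\ref{scaling}) and let $T>0$. Almost surely,
$$\Delta_n=\max_{0\leq k\leq nT}\|\tilde\rho_k-\mu_{k/n}\|_1\longrightarrow0$$
and $(\tilde\rho_{[nt]})_{0\leq t\leq T}$ converges to $(\mu_t)_{0\leq t\leq T}$ in
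$\mathcal{D}([0,T])$. In particular, the discrete quantum trajectory
$(\rho_{[nt]})_{0\leq t\leq T}$ converges in distribution in $\mathcal{D}([0,T])$
to the solution of (\ref{sde}).
\end{thm}
\begin{pf}
By (\ref{flow}) and (\ref{jump}), the state $\mu_{\tau_i-}$ is a function of the
times and of $\xi_1,\ldots,\xi_{i-1}$. It is thus independent of the uniform
variable $\xi_i$. Hence, almost surely,
$$\xi_i\neq\lambda(\mu_{\tau_i-})\ \textrm{ for all }i\geq1,
\qquad\textrm{and}\qquad\tau_m<T.$$
Fix such a realization. For all large $n$, it belongs to $\Omega_n$ and
$k_m/n<T$.

We show by induction on $i\leq m$ that $e_i\to0$ as $n\to\infty$. We have $e_0=0$.
Suppose that $e_{i-1}\to0$, and put $\sigma=\mu_{\tau_i-}$. Then
$\tilde\rho_{k_i-1}\to\sigma$ by (\ref{before}), and
$\lambda_n(\tilde\rho_{k_i-1})\to\lambda(\sigma)$ by (\ref{rates}). Since
$\xi_i\neq\lambda(\sigma)$, the same case occurs in (\ref{jump}) and in
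(\ref{djump}) for all large $n$.
\begin{itemize}
\item If $\xi_i>\lambda(\sigma)$, then
$\tilde\rho_{k_i}=A_n\cdot\tilde\rho_{k_i-1}\to I\cdot\sigma=\mu_{\tau_i}$.
\item If $\xi_i<\lambda(\sigma)$, then $\Tr[C\sigma C^\star]>0$, and
$\tilde\rho_{k_i}=C_n\cdot\tilde\rho_{k_i-1}\to C\cdot\sigma=\mu_{\tau_i}$.
\end{itemize}
This completes the induction. As $m$ is finite, (\ref{inside}) gives
$\Delta_n\to0$.

Let $\theta_n$ be the piecewise affine homeomorphism of $[0,T]$ which interpolates
the values $\theta_n(k_i/n)=\tau_i$, $0\leq i\leq m$, and $\theta_n(T)=T$. It
satisfies $|\theta_n(t)-t|\leq1/n$. If $[nt]\in I_i$, then $[nt]/n$ and
$\theta_n(t)$ both lie in $[\tau_i,\tau_{i+1}[$, at distance at most $2/n$. By
(\ref{lip}),
$$\sup_{0\leq t\leq T}\|\tilde\rho_{[nt]}-\mu_{\theta_n(t)}\|_1
\leq\Delta_n+\frac{2F}n\longrightarrow0.$$
This is the almost sure convergence in $\mathcal{D}([0,T])$. The last assertion
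follows because $(\rho_k)$ and $(\tilde\rho_k)$ have the same law.
\end{pf}

\subsection{The mean error}

The proof in \cite{P1} passes through a bound on $\mathbf{E}[\Delta_n]$. We did not
need one, but the same induction provides it if we integrate over the heights.

\begin{pr}\label{rate}
Under (\ref{scaling}), we have $\mathbf{E}[\Delta_n]\leq c\,\varepsilon_n$.
\end{pr}
\begin{pf}
If a block is empty, then either one of the $[nT]$ intervals $]k/n,(k+1)/n]$
inside $[0,T]$ contains two of the times $\tau_i$, or $][nT]/n,T]$ contains one.
Hence $P[\Omega_n^c]\leq nT(K/n)^2+K/n$. Since $\Delta_n\leq2$, this event
contributes at most $c/n$.

The event $\Omega_n$ depends only on the times. Fix times for which it holds, and
write $\mathbf{E}'$ for the expectation over the heights. Let $1\leq i\leq m$. The
quantities
$$\sigma=\mu_{\tau_i-},\qquad\sigma'=\tilde\rho_{k_i-1},\qquad
\delta=e_{i-1}+\varepsilon_n$$
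depend only on $\xi_1,\ldots,\xi_{i-1}$, and $\|\sigma'-\sigma\|_1\leq c\delta$ by
(\ref{before}). We integrate $e_i$ over $\xi_i$, in three ranges.
\begin{itemize}
\item Above both $\lambda(\sigma)$ and $\lambda_n(\sigma')$, we have
$e_i=\|A_n\cdot\sigma'-I\cdot\sigma\|_1\leq c\delta$ by Lemma \ref{normalize},
since $\|A_n-I\|\leq c/n$.
\item The range between them has probability
$|\lambda_n(\sigma')-\lambda(\sigma)|/K\leq c\delta$ by (\ref{rates}), and there
$e_i\leq2$.
\item The range below both has probability at most $\lambda(\sigma)/K$, and there
$\lambda(\sigma)\,e_i=\lambda(\sigma)\|C_n\cdot\sigma'-C\cdot\sigma\|_1\leq c\delta$
by Lemma \ref{normalize}.
\end{itemize}
So there is a constant $b\geq2$ with
$\mathbf{E}'[e_i+\varepsilon_n]\leq b\,\mathbf{E}'[e_{i-1}+\varepsilon_n]$, whence
$\mathbf{E}'[e_i+\varepsilon_n]\leq b^i\varepsilon_n$. Summing (\ref{inside}) over
$i$ gives $\mathbf{E}'[\Delta_n]\leq c\,b^m\varepsilon_n$. Finally, $m$ is a Poisson
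variable of mean $KT$, so $\mathbf{E}[b^m]=e^{KT(b-1)}$ is finite.
\end{pf}

\noindent\textbf{Remark:} When $\varepsilon_n=O(1/n)$, Proposition \ref{rate} gives
the bound of order $1/n$ stated in the proof of \cite[Theorem 4]{P1}. This covers
the usual Hamiltonian model, in which, for a self-adjoint $H'$ and $s=n^{-1/2}$,
$$U(n)=\exp\begin{pmatrix}-is^2H&-sC^\star\\ sC&-is^2H'\end{pmatrix}.$$
Indeed, conjugation by $\mathrm{diag}(I,-I)$ changes $s$ into $-s$. So $L_{00}$ is
even in $s$ and $L_{10}$ is odd, which gives $L_{00}=I+s^2G+O(s^4)$ and
$L_{10}=sC+O(s^3)$.

Remainders $o(1/n)$ in (\ref{scaling}) do not by themselves imply the order $1/n$.
Take $C=0$, $[H,\rho_0]\neq0$ and $U(n)=e^{-i(1+n^{-1/2})H/n}\otimes I$. Then
$\tilde\rho_k=\mu_{(1+n^{-1/2})k/n}$, and both $\Delta_n$ and $\varepsilon_n$ are of
exact order $n^{-1/2}$.

\end{document}
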